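# Derived Morita theory for commutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the cotilting complexes over an arbitrary commutative noetherian ring $R$, and hence all Grothendieck categories derived equivalent to $\operatorname{Mod}R$. For excellent rings the answer is a single inequality involving depth and height. We classify the tilting complexes over countable rings, and show that over $\mathbb C[x,y,z]$ the corresponding problem depends on the continuum hypothesis. We answer a question of Hrbek, Nakamura and Šťovíček in the negative. Finally, we determine the Gabriel spectrum of the heart of every cosilting complex.

## 1. Introduction

Let $R$ be a commutative noetherian ring and $D=D(\operatorname{Mod}R)$. A *perversity* is a bounded order-preserving function $f\colon\operatorname{Spec}R\to\mathbb Z$. Put $W_n=\{\mathfrak p: f(\mathfrak p)\ge n\}$, and write $\Gamma_W$ for derived local cohomology with support in $W$. The classes
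$$\mathcal U=\{X:\operatorname{Supp}H^nX\subseteq W_n\ \forall n\},\qquad \mathcal V=\{X:\Gamma_{W_n}X\in D^{\ge n}\ \forall n\}$$
define a t-structure whose heart $\mathcal H_f=\mathcal U\cap\mathcal V$ is a Grothendieck category.

Up to equivalence, perversities parametrise the cosilting complexes $C_f$ and the silting complexes $T_f$ over $R$ [AJS, MV, HN, AH]. The Grothendieck categories $\mathcal G$ with $D^b(\mathcal G)\simeq D^b(\operatorname{Mod}R)$ are, up to equivalence, the hearts $\mathcal H_f$ for which $C_f$ is *cotilting* [HM, Thm. 2.3]. The basic problem is therefore to decide when $C_f$ is cotilting and when $T_f$ is tilting.

### Previous results

The complex $C_f$ was known to be cotilting in the following cases:

- $0\le f(\mathfrak p)\le\operatorname{depth}R_{\mathfrak p}$ for all $\mathfrak p$, which gives the cotilting modules [APST];
- the t-structure restricts to $D^b(\operatorname{mod}R)$ [PaV];
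- $f$ is a codimension function and $R$ is a quotient of a finite-dimensional Cohen–Macaulay ring [HNS];
- $C_f$ has no intermediate cohomology [HHZ].

A strictly increasing $f$ can be cotilting only if it is a codimension function [HNS]. To our knowledge no general criterion was known.

Hrbek, Pavon and Vitória [HPV] proved that $\operatorname{Mod}R$ is the only locally noetherian category in its derived equivalence class. They also showed that the localising subcategories of $\mathcal H_f$ correspond to the upper sets of a partial order $\preceq$ on $\operatorname{Spec}R$. They computed this order for two-term complexes and for truncated-slice filtrations.

### New results

**Theorem A.** *For every $R$ and every perversity $f$, the complex $C_f$ is cotilting if and only if*
$$V\big(\operatorname{Ann}_R H^i_{W_n}(R)\big)\subseteq W_{n-i}\quad\text{for all }n,i.\tag{F}$$
*Moreover:*

1. *The map $f\mapsto\mathcal H_f$ induces a bijection from the perversities satisfying* (F)*, modulo $\operatorname{Aut}(R)$ and addition of locally constant functions, to the equivalence classes of Grothendieck categories $\mathcal G$ with $D^b(\mathcal G)\simeq D^b(\operatorname{Mod}R)$.*
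2. *Condition* (F) *implies*
$$f(\mathfrak q)-f(\mathfrak p)\le\operatorname{ht}(\mathfrak q/\mathfrak p)+\operatorname{depth}R_{\mathfrak p}\quad\text{for all }\mathfrak p\subseteq\mathfrak q.\tag{N}$$
*The converse holds if $R$ is CM-excellent, for example excellent. For any local ring $R$,* (F) *is equivalent to* (N) *for the pullback of $f$ to $\widehat R$.*
3. *Over a Cohen–Macaulay domain, every cotilting complex is a shift of a cotilting module.*

In [HNS, Question 7.8] it is asked whether a codimension function gives a (co)tilting complex exactly when $R$ is a quotient of a Cohen–Macaulay ring. This is proved there for local rings of dimension at most two.

**Theorem B.** *Let $(R,\mathfrak m)$ be local and $f(\mathfrak p)=-\dim R/\mathfrak p$. The following are equivalent:*

- (a) *$C_f$ is cotilting;*
- (b) *$T_f$ is tilting;*
- (c) *$\dim R/\operatorname{Ann}H^i_{\mathfrak m}(R)\le i$ for all $i\geq 0$.*

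*These conditions hold for a catenary local UFD of dimension three that is not a quotient of a Cohen–Macaulay ring. So the question has a negative answer.*

For general $f$, tilting behaves differently from cotilting. Let $W$ be specialisation-closed. Call $\mathfrak a$ a *$W$-ideal* if $V(\mathfrak a)\subseteq W$. Call a module $M$ *$W$-divisible* if $\mathfrak aM=M$ for every $W$-ideal $\mathfrak a$.

Say that $W$ has *countable type* if it is a countable union of closed sets. In that case choose $W$-ideals $\mathfrak a_k=(x_{k,1},\dots,x_{k,r_k})$, $k\ge1$, with $\mathfrak a_{k+1}\subseteq\mathfrak a_k^2$, such that every $W$-ideal contains some $\mathfrak a_k$. As in Jouanolou's trick, put
$$B(W)=R[u_{k,i}]\big/\big(\textstyle\sum_i x_{k,i}u_{k,i}-1:\ k\ge1\big).$$
We may take $B(\emptyset)=R$.

**Theorem C.** *Suppose every $W_n$ has countable type, as is automatic when $R$ is countable. Then $T_f$ is tilting if and only if, for all $n$ and $i$:*

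- (T1) $V(\operatorname{Ann}H^i_{W_n}(R))\subseteq W_{n-i-1}$;
- (T2) *$H^i_{W_n}(R)\otimes_R B(W_{n+1})$ has no nonzero $W_{n-i}$-divisible submodule.*

We give no tilting criterion without the countability hypothesis. The next theorem shows that any such criterion must be sensitive to cardinal arithmetic.

**Theorem D.** *Let $R=k[x_1,\dots,x_d]$, where $k$ is a field and $d\ge1$. Write $\max(|k|,\aleph_0)=\aleph_s$ and $e=\min(d,s+1)$. Fix $n\ge1$, and let $f$ be $0$ at the generic point and $n$ elsewhere. Then $T_f$ is tilting if and only if $n\le e$.*

*In particular, for $R=\mathbb C[x,y,z]$ and $n=3$, the complex $T_f$ is tilting if and only if the continuum hypothesis fails.*

The proof also establishes a conjecture of Gruson (Corollary 6.2).

Finally, we solve the problem studied in [HPV]. For a prime $\mathfrak p$ put
$$I_{f(\mathfrak p)}=(R/\mathfrak p)[-f(\mathfrak p)],\qquad I_n=\tau^{\le n-1}L_{W_n}I_{n-1}\quad(n>f(\mathfrak p)),$$
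where $L_W$ is localisation away from $W$. This sequence stabilises at a complex $IC(\mathfrak p)$. The formula is modelled on Deligne's formula for intersection complexes [BBD]; see [AB] for coherent analogues.

**Theorem E.** *For every perversity $f$:*

1. *The order $\preceq$ is the transitive closure of the relation "$\mathfrak q\in\operatorname{supp}IC(\mathfrak p)$".*
2. *The longest $\preceq$-chain ending at $\mathfrak q$ has length $\max_{\mathfrak p\subseteq\mathfrak q}\delta(\mathfrak p,\mathfrak q)$, where*
$$\delta(\mathfrak p,\mathfrak q)=\operatorname{ht}(\mathfrak q/\mathfrak p)+f(\mathfrak p)-f(\mathfrak q).$$

*Consequently $\mathcal H_f$ is semi-artinian if and only if $f$ is strictly increasing. If $\dim R<\infty$, the Gabriel dimension of $\mathcal H_f$ is $\max_{\mathfrak p\subseteq\mathfrak q}\delta(\mathfrak p,\mathfrak q)$.*

## 2. Preliminaries

Unadorned tensor products are derived and taken over $R$. We write $\tau$ and $\sigma$ for canonical and stupid truncations.

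**Local cohomology.** For specialisation-closed $W$ there is a triangle $\Gamma_WX\to X\to L_WX$. We use the following standard facts.

- $\Gamma_WX=\Gamma_WR\otimes X$, $L_WX=L_WR\otimes X$, and $\Gamma_W\Gamma_{W'}=\Gamma_{W\cap W'}$.
- Both functors preserve $D^{\ge0}$. For $X\in D^{\ge0}$, the module $H^0_W(X)$ is the largest submodule of $H^0X$ supported in $W$.
- $\Gamma_WX=0$ if and only if $R/\mathfrak a\otimes X=0$ for all $W$-ideals $\mathfrak a$.

**Homological dimensions** [AF, §2]. Let $X$ be a complex over any ring.

- If $\operatorname{RHom}(M,X)\in D^{\le n}$ for all modules $M$, then $X$ is isomorphic to a K-injective complex of injectives in degrees $\le n$.
- If $M\otimes X\in D^{\ge-n}$ for all modules $M$, then $X$ is isomorphic to a complex of flat modules in degrees $\ge-n$.
- If $\operatorname{RHom}(X,M)\in D^{\le n}$ for all modules $M$, then $X$ is isomorphic to a complex of projectives in degrees $\ge-n$.

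**Silting theory** (see [AH] and [HNS, §2]). Write $C=C_f$ and $T=T_f$. We may take $C=\operatorname{RHom}(T,E)$ for an injective cogenerator $E$. Then $\mathcal V={}^{\perp_{>0}}C$ and $\mathcal U={}^{\perp_{<0}}C$. The t-structure of $T$ is given by
$$\mathcal Y=T^{\perp_{>0}}=\{Y: R/\mathfrak a\otimes Y\in D^{\le-n}\text{ for all $n$ and all $W_n$-ideals }\mathfrak a\},$$
$$\mathcal Z=T^{\perp_{<0}}=\{X:\operatorname{Hom}(\mathcal Y[1],X)=0\}.$$

By definition, $C$ is *cotilting* if $\operatorname{Prod}C\subseteq\mathcal U$, and $T$ is *tilting* if $\operatorname{Add}T\subseteq\mathcal Z$. The complex $C$ is cotilting exactly when the realisation functor $D^b(\mathcal H_f)\to D^b(\operatorname{Mod}R)$ is an equivalence [PsV, Cor. 5.2]. If $C$ is cotilting, then $T$ is tilting [Hr, Thm. 3.4].

Adding a constant to $f$ shifts $C$ and $T$, and does not change (F), (N), (T1) or (T2). So we may assume $f\ge0$ when convenient. Then
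$$D^{\le0}\subseteq\mathcal U,\qquad \mathcal V\subseteq D^{\ge0},\qquad \mathcal Y\subseteq D^{\le0},\qquad D^{\ge0}\subseteq\mathcal Z.$$

If $\Gamma_{W_{n+1}}N=0$, the definitions give
$$N\in D^{\ge0}\Rightarrow N[-n]\in\mathcal V,\qquad N\in D^{\le0}\Rightarrow N[n]\in\mathcal Y.\tag{2.1}$$

Put $G_n=L_{W_{n+1}}\Gamma_{W_n}R$. The triangles $\Gamma_{W_{n+1}}R\to\Gamma_{W_n}R\to G_n$ show that $R$ is a finite extension of the $G_n$. For every module $M$,
$$M\otimes G_n\in D^{\ge0},\qquad \Gamma_{W_{n+1}}(M\otimes G_n)=0.\tag{2.2}$$

**Lemma 2.1.** *Put $\mathcal I=\mathcal V^{\perp_{>0}}$ and $\mathcal P={}^{\perp_{>0}}\mathcal Y$. Then $C$ is cotilting if and only if $\mathcal I\subseteq\mathcal U$, and $T$ is tilting if and only if $\mathcal P\subseteq\mathcal Z$.*

*Proof.* Assume $f\ge0$. We prove the first statement; the second is dual. Since $\operatorname{Prod}C\subseteq\mathcal I$, the condition is sufficient.

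Conversely, let $C$ be cotilting and $X\in\mathcal I$. Represent $X$ by a K-injective complex $J$ of injectives. Then $\sigma^{<0}J$ is K-injective and lies in $\mathcal U$. Also $(\sigma^{<0}J)[-1]\in\mathcal I$, because $\mathcal V\subseteq D^{\ge0}$. Hence $\sigma^{\ge0}J\in\mathcal I$, and it suffices to treat this complex.

Since $f$ is bounded, we may thus assume $X\in\mathcal V[k]$ for some $k\ge0$. We induct on $k$. Complete the universal map to a power $C'$ of $C$ to a triangle
$$X'\to X\to C'[k].$$
Applying $\operatorname{Hom}(-,C[j])$ for $j\ge k$ gives $X'\in\mathcal V[k-1]$.

If $k=0$, the map $X'\to X$ vanishes. So $X$ is a summand of $C'\in\mathcal U$. If $k\ge1$, then $X'$ is an extension of $C'[k-1]$ and $X$, so $X'\in\mathcal I$. By induction $X'\in\mathcal U$, and hence $X\in\mathcal U$. ∎

## 3. Cotilting complexes: proof of Theorem A

### Necessity of (F)

Let $C$ be cotilting. Fix $n,i$ and an embedding $\iota\colon H^i_{W_n}(R)\to J$ into an injective module. Put
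$$X=\operatorname{RHom}(\Gamma_{W_n}R,J)[-n].$$
For $Y\in\mathcal V$ and $j>0$ we have
$$\operatorname{Hom}(Y,X[j])=\operatorname{Hom}_R(H^{n-j}_{W_n}(Y),J)=0.$$
So $X\in\mathcal I$, and Lemma 2.1 gives $X\in\mathcal U$. Therefore $H^{n-i}X=\operatorname{Hom}_R(H^i_{W_n}(R),J)$ is supported in $W_{n-i}$. The element $\iota$ of this module has annihilator $\operatorname{Ann}H^i_{W_n}(R)$. This proves (F).

### Sufficiency of (F)

Assume (F) and $f\ge0$, and let $X\in\mathcal I$. Then $X$ is a finite extension of the objects $X_n=\operatorname{RHom}(G_n,X)$. It suffices to prove $X_n\in\mathcal U$.

For every module $M$, (2.1) and (2.2) give $(M\otimes G_n)[-n]\in\mathcal V$. Hence
$$\operatorname{RHom}(M,X_n)=\operatorname{RHom}(M\otimes G_n,X)\in D^{\le n}.$$
So $X_n$ is isomorphic to a K-injective complex $J$ of injectives in degrees $\le n$. Since $\Gamma_{W_n}R\otimes G_n\cong G_n$, we also have
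$$X_n\cong\operatorname{RHom}(\Gamma_{W_n}R,J).$$

The stupid filtration of $J$ now expresses $X_n$ as a finite extension of two kinds of objects.

- The object $\operatorname{RHom}(\Gamma_{W_n}R,\sigma^{\le0}J)$ lies in $D^{\le0}\subseteq\mathcal U$, because $\sigma^{\le0}J$ is K-injective and $\Gamma_{W_n}R\in D^{\ge0}$.
- For $1\le t\le n$, the object $\operatorname{RHom}(\Gamma_{W_n}R,J^t)[-t]$ has cohomology $\operatorname{Hom}_R(H^i_{W_n}(R),J^t)$ in degree $t-i$. By (F), this module is supported in $W_{n-i}\subseteq W_{t-i}$. So the object lies in $\mathcal U$.

Thus $\mathcal I\subseteq\mathcal U$, and $C$ is cotilting.

### Part (1)

The map is well defined, since ring automorphisms and shifts on connected components induce equivalences of hearts. It is surjective by [HM, Thm. 2.3] and the criterion just proved.

Suppose $f$ and $g$ satisfy (F) and $\mathcal H_f\simeq\mathcal H_g$. The realisation functors give an autoequivalence $\Phi$ of $D^b(\operatorname{Mod}R)$ with $\Phi(\mathcal H_f)=\mathcal H_g$. By [Ri, §6], $\Phi$ restricts to an autoequivalence of the perfect complexes. So $P=\Phi(R)$ is a perfect generator without self-extensions.

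Over a local ring, a minimal perfect complex with extreme degrees $a<b$ has a nonzero self-extension of degree $b-a$, by Nakayama's lemma. Hence $P$ is a shift of a progenerator on each connected component. After changing $g$ by a locally constant function, $P$ is a progenerator, and $\Phi$ restricts to an autoequivalence of $\operatorname{Mod}R$.

Let $\alpha$ be the induced automorphism of the centre $R$ of $\operatorname{Mod}R$. The module $\Phi(k(\mathfrak p))$ is indecomposable, it is killed by $\alpha(\mathfrak p)$, and all other elements act invertibly on it. So it is $k(\alpha\mathfrak p)$. Now $f(\mathfrak p)$ is the unique integer $m$ with $k(\mathfrak p)[-m]\in\mathcal H_f$. Therefore $g(\alpha\mathfrak p)=f(\mathfrak p)$.

### Part (2)

A ring is *CM-excellent* if it is universally catenary, its localisations have Cohen–Macaulay formal fibres, and its finitely generated algebras have open Cohen–Macaulay loci. We use the annihilator theorem of Faltings and Kawasaki [Fa, Ka].

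> Let $W,W'$ be specialisation-closed and $t\ge0$. Suppose some $W'$-ideal kills $H^i_W(R)$ for all $i\le t$. Then $\operatorname{ht}(\mathfrak q/\mathfrak p)+\operatorname{depth}R_{\mathfrak p}>t$ whenever $\mathfrak p\subseteq\mathfrak q$, $\mathfrak p\notin W'$ and $\mathfrak q\in W$. The converse holds if $R$ is CM-excellent.

Condition (F) says that, for all $j\le n$, some $W_j$-ideal kills $H^i_{W_n}(R)$ for all $i\le n-j$. The corresponding inequalities are
$$\operatorname{ht}(\mathfrak q/\mathfrak p)+\operatorname{depth}R_{\mathfrak p}>n-j\quad\text{whenever }\mathfrak p\subseteq\mathfrak q\text{ and }f(\mathfrak p)<j\le n\le f(\mathfrak q).$$
Together they are exactly (N).

Complete local rings are CM-excellent. So it remains to show that (F) is invariant under a faithfully flat map $R\to R'$ of noetherian rings. Let $W'_n$ be the preimage of $W_n$. Then $H^i_{W'_n}(R')=H^i_{W_n}(R)\otimes R'$, and this module contains $H^i_{W_n}(R)$. A $W_j$-ideal extends to a $W'_j$-ideal. Conversely, a $W'_j$-ideal contains a finite product of primes in $W'_j$, so it contracts to a $W_j$-ideal. The invariance follows.

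### Part (3)

Normalise $f$ to be $0$ at the generic point. By (N), we have $0\le f(\mathfrak q)\le\operatorname{ht}\mathfrak q=\operatorname{depth}R_{\mathfrak q}$. Hence $R\in\mathcal V$, so $H^jC=0$ for $j>0$. Since also $C\in\mathcal V\subseteq D^{\ge0}$, the complex $C$ is a module. ∎

**Example 3.1.** Let $(R,\mathfrak m)$ be local, and let $f$ be $n\geq 0$ at $\mathfrak m$ and $0$ elsewhere. Then $C_f$ is cotilting exactly when $H^i_{\mathfrak m}(R)$ has finite length for all $i<n$. For $n=\dim R$ this characterises generalised Cohen–Macaulay rings.

## 4. Tilting complexes: proof of Theorem C

**Lemma 4.1.** *Let $W$ have countable type and put $B=B(W)$.*

- (a) *If $R/\mathfrak a\otimes Y\in D^{\le0}$ for all $W$-ideals $\mathfrak a$, then $\operatorname{RHom}(\Gamma_WR,Y)\in D^{\le0}$.*
- (b) *$B$ is flat and $\Gamma_WB=0$. For every module $M$, the kernel of $M\to M\otimes B$ is supported in $W$.*
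- (c) *If $N\in D^{\le0}$ and $H^0N$ is $W$-divisible, then $\operatorname{RHom}(B,N)\in D^{\le0}$ and $\operatorname{Hom}(B,N)\to H^0N$ is onto.*

*Proof.* Consider a tower in $D^{\le0}$ whose maps are surjective on $H^0$. By the Milnor sequence, its homotopy limit lies in $D^{\le0}$ and surjects on $H^0$ onto every term. We use this in (a) and (c).

(a) Let $K_k$ be the Koszul complex on the $x_{k,i}$, placed in degrees $\le0$. Write the $x_{k+1,j}$ as combinations of the $x_{k,i}$ with coefficients in $\mathfrak a_k$. The exterior powers of the coefficient matrix define a map $K_{k+1}\to K_k$. It is the identity in degree $0$ and has entries in $\mathfrak a_k$ in all other degrees.

The complex $G=\varinjlim K_k^*$ has cohomology supported in $W$. The projection $G\to R$ becomes an isomorphism after tensoring with $R/\mathfrak a$, for each $W$-ideal $\mathfrak a$. Thus $G\cong\Gamma_WR$, and
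$$\operatorname{RHom}(\Gamma_WR,Y)=\operatorname{holim}(K_k\otimes Y).$$
The cohomology of $K_k$ lies in degrees $\le0$, and that of $\operatorname{cone}(K_{k+1}\to K_k)$ lies in degrees $\le-1$. All these modules are finitely filtered by modules $R/\mathfrak p$ with $\mathfrak p\in W$. So the tower $K_k\otimes Y$ lies in $D^{\le0}$ and is surjective on $H^0$.

(b) Put $\ell_k=\sum_ix_{k,i}u_{k,i}$. Let $F_t$ be the finite free module of polynomials in the first $t$ groups of variables that are homogeneous of degree $t$ in each group. Then $F_0=R$ and $B=\varinjlim F_t$, where $F_t\to F_{t+1}$ is multiplication by $\ell_1\cdots\ell_t\,\ell_{t+1}^{t+1}$. So $B$ is flat. Since $\mathfrak a_kB=B$ for all $k$, we get $\Gamma_WB=0$.

If $\mathfrak p\notin W$, each $\ell_k$ is a nonzero polynomial over $k(\mathfrak p)$. So the maps $F_t\to F_{t+1}$ are split injective at $\mathfrak p$. Hence $R_{\mathfrak p}\to B_{\mathfrak p}$ is pure, which proves the last claim.

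(c) We have $\operatorname{RHom}(B,N)=\operatorname{holim}(F_t^*\otimes N)$. The cokernel of $F_{t+1}^*\to F_t^*$ is finitely generated and supported in $W$. Its ordinary tensor product with the $W$-divisible module $H^0N$ is therefore zero. So the tower is surjective on $H^0$. ∎

For the rest of this section, $f\ge0$ and all $W_n$ have countable type.

**Lemma 4.2.** *Let $X$ be bounded below. All coproducts of copies of $X$ lie in $\mathcal Z$ if and only if, for every $j$:*

- (i) *$H^{-j}X$ is killed by a $W_{j-1}$-ideal;*
- (ii) *$H^{-j}X$ has no nonzero $W_j$-divisible submodule.*

*Proof.* Conditions (i) and (ii) pass to coproducts of copies of $X$, and $D^{\ge0}\subseteq\mathcal Z$. For sufficiency it is therefore enough to show $H[j]\in\mathcal Z$, where $H=H^{-j}X$.

Let $\mathfrak b$ be a $W_{j-1}$-ideal killing $H$, and let $Y\in\mathcal Y$. Since $R/\mathfrak b\otimes Y\in D^{\le1-j}$, adjunction gives
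$$\operatorname{Hom}(Y[1],H[j])=\operatorname{Hom}_R(M,H),\qquad M=H^{1-j}(R/\mathfrak b\otimes Y).$$
For a $W_j$-ideal $\mathfrak a$ we have $M/\mathfrak aM=H^{1-j}(R/\mathfrak b\otimes R/\mathfrak a\otimes Y)=0$. So $M$ is $W_j$-divisible, and the Hom group vanishes by (ii).

For necessity we use descending induction on $j$. Put $H=H^{-j}X$. By induction, each cohomology module of $\tau^{<-j}X$ is killed by a $W_j$-ideal. Hence, for every flat module $F$ with $\Gamma_{W_j}F=0$,
$$\operatorname{RHom}(F,X^{(\omega)})=\operatorname{RHom}(F,\tau^{\ge-j}X^{(\omega)}).\tag{4.1}$$

First take $F=B(W_j)$. Then $F[j-1]\in\mathcal Y$ by (2.1), so (4.1) gives $\operatorname{Hom}_R(F,H)=0$. Lemma 4.1(c) now gives (ii).

Next let $\mathfrak p\notin W_{j-1}$. For the ideals $\mathfrak a_k$ attached to $W_{j-1}$, choose $s_k\in\mathfrak a_k\setminus\mathfrak p$. Put $F=R[s_1^{-1},s_2^{-1},\dots]$. Then $\Gamma_{W_{j-1}}F=0$, so $F[j-2]\in\mathcal Y$. By (4.1),
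$$\operatorname{Hom}_R(F,H^{(\omega)})=0=\operatorname{Ext}^1_R(F,H^{(\omega)}).$$

Consider the tower $H\leftarrow H\leftarrow\cdots$ whose $k$-th map is multiplication by $s_1\cdots s_k$. Its limit is zero, and $\varprojlim^1$ vanishes on the sum of countably many copies of it. By Emmanouil's theorem [Em], the latter property implies that the tower is Mittag-Leffler. A Mittag-Leffler tower with zero limit is pro-zero. So a product of the $s_k$ kills $H$, and $\operatorname{Ann}H\not\subseteq\mathfrak p$. This proves (i). ∎

*Proof of Theorem C.* Write $B_n=B(W_{n+1})$.

**Necessity.** Let $Y\in\mathcal Y$ and put $N=\operatorname{RHom}(\Gamma_{W_n}R,Y[-n])$. By Lemma 4.1(a), $N\in D^{\le0}$. Thus $\Gamma_{W_n}R[n]\in\mathcal P$.

The natural map $Y[-n]\to N$ becomes invertible after applying $\Gamma_{W_n}$. So for every $W_{n+1}$-ideal $\mathfrak a$,
$$R/\mathfrak a\otimes N\cong R/\mathfrak a\otimes Y[-n]\in D^{\le-1}.$$
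Hence $H^0N$ is $W_{n+1}$-divisible. By Lemma 4.1(c), $\operatorname{RHom}(B_n,N)\in D^{\le0}$. Thus $\Gamma_{W_n}B_n[n]\in\mathcal P$.

The class $\mathcal P$ is closed under coproducts. If $T$ is tilting, Lemmas 2.1 and 4.2 therefore apply to both objects. Condition (i) for the first is (T1), and condition (ii) for the second is (T2).

**Sufficiency.** Assume (T1) and (T2), and let $X$ be a coproduct of copies of $T$. Since $C=\operatorname{RHom}(T,E)$, we have
$$X\otimes\mathcal V\subseteq D^{\ge0}.\tag{4.2}$$
It suffices to show $X\otimes G_n\in\mathcal Z$ for each $n$. Put $B'=\operatorname{cone}(R\to B_n)$. As $G_n\otimes B_n\cong\Gamma_{W_n}B_n$, there is a triangle
$$X'[-1]\to X\otimes G_n\to X'',\qquad X'=X\otimes G_n\otimes B',\quad X''=X\otimes\Gamma_{W_n}B_n.$$
We show that both outer terms lie in $\mathcal Z$.

*The left term.* Let $M$ be a module. By (2.2), $H^0(M\otimes G_n)$ has no nonzero submodule supported in $W_{n+1}$. Lemma 4.1(b) then gives $M\otimes G_n\otimes B'\in D^{\ge0}$. By (2.1) and (4.2), $M\otimes X'\in D^{\ge-n}$.

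So $X'$ is isomorphic to a complex $F$ of flat modules in degrees $\ge-n$, and $X'\cong\Gamma_{W_n}F$. Thus $X'[-1]$ is a finite extension of an object of $D^{\ge0}$ and the objects $\Gamma_{W_n}F^{-t}[t-1]$, for $1\le t\le n$. The latter has cohomology $H^{t-1-j}_{W_n}(R)\otimes F^{-t}$ in degree $-j$. By (T1) this module is killed by a $W_j$-ideal, so it satisfies (i) and (ii). Lemma 4.2 gives $X'[-1]\in\mathcal Z$.

*The right term.* Let $M$ be a $B_n$-module and put $N=\operatorname{RHom}_R(\Gamma_{W_n}R,M)$. Then $N\in D^{\le0}$ by Lemma 4.1(a). Also $\Gamma_{W_{n+1}}N=0$, because $N$ is a complex of $B_n$-modules. So $N[n]\in\mathcal Y$, and
$$\operatorname{RHom}_{B_n}(X'',M)=\operatorname{RHom}_R(X,N)\in D^{\le n}.$$

Hence $X''$ is isomorphic to a complex $Q$ of projective $B_n$-modules in degrees $\ge-n$, and $X''\cong\Gamma_{W_n}Q$. Thus $X''$ is a finite extension of an object of $D^{\ge0}$ and objects of $\operatorname{Add}(\Gamma_{W_n}B_n[t])$, for $1\le t\le n$. These lie in $\mathcal Z$ by (T1), (T2) and Lemma 4.2, since $\mathcal Z$ is closed under $[-1]$. ∎

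**Example 4.3.** Let $R=k[x,z,xt,zt]\subset k[x,z,t]$ be the three-dimensional quadric cone. Let $\mathfrak p=(x,z)R$, a prime of height one. Let $f$ be $2$ on $V(\mathfrak p)$ and $0$ elsewhere.

The only nontrivial condition in Theorem C is that $H^1_{\mathfrak p}(R)=k[x,z,t]/R$ have no nonzero submodule $M=\mathfrak pM$. This holds, because the module is nonnegatively graded by the degree in $x,z$. So $T_f$ is tilting.

However, (N) fails for $0\subset\mathfrak p$, so the dual complex $C_f$ is not cotilting. Moreover (T2) fails for the restriction of $f$ to the discrete valuation ring $R_{\mathfrak p}$. Thus, even over an affine domain, tilting need not be preserved by character duality or by localisation.

## 5. Codimension functions: proof of Theorem B

Here $W_0=\{\mathfrak m\}$. The implication (a)⇒(b) was recalled in §2.

**(b)⇒(c).** By Lemma 4.1(a), $\Gamma_{\mathfrak m}R\in\mathcal P$. So $\Gamma_{\mathfrak m}R\in\mathcal Z$ by Lemma 2.1. By (2.1), $R_{\mathfrak p}[f(\mathfrak p)]\in\mathcal Y$. Hence
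$$\operatorname{RHom}(R_{\mathfrak p},\Gamma_{\mathfrak m}R)\in D^{\ge\dim R/\mathfrak p}.$$

The module $H^i_{\mathfrak m}(R)$ is the Matlis dual $N_i^\vee$ of a finitely generated $\widehat R$-module $N_i$. The complex $\operatorname{RHom}_R(R_{\mathfrak p},N_i^\vee)=(N_i\otimes R_{\mathfrak p})^\vee$ is concentrated in degree zero. So $N_i\otimes R_{\mathfrak p}=0$ whenever $i<\dim R/\mathfrak p$. In that case an element of $R\setminus\mathfrak p$ kills $N_i$, and hence kills $H^i_{\mathfrak m}(R)$. This is (c).

**(c)⇒(a).** Let $\mathfrak P\subseteq\mathfrak Q$ be primes of $\widehat R$ lying over $\mathfrak p\subseteq\mathfrak q$. By (c), an element of $R\setminus\mathfrak p$ kills $H^i_{\mathfrak m}(\widehat R)$ for all $i<\dim R/\mathfrak p$. The annihilator theorem gives
$$\dim R/\mathfrak p\le\dim\widehat R/\mathfrak P+\operatorname{depth}\widehat R_{\mathfrak P}.$$
Since $\widehat R$ is catenary,
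$$\dim\widehat R/\mathfrak P=\operatorname{ht}(\mathfrak Q/\mathfrak P)+\dim\widehat R/\mathfrak Q\le\operatorname{ht}(\mathfrak Q/\mathfrak P)+\dim R/\mathfrak q.$$
Together these inequalities give (N) for the pullback of $f$. Theorem A(2) now gives (a).

**The example.** Fix a prime number $\ell$. Let $A=\mathbb Z_\ell[[x,y]]$ and $I=(\ell,x)$, and let $S=A\ltimes I$ be the trivial extension. This is a complete local ring of dimension $3$ and depth $2$. It has one minimal prime and is torsion-free over $\mathbb Z$.

Heitmann [He] proved that a complete local ring of depth at least two, in which no nonzero integer is a zero divisor, is the completion of a local UFD. Choose a local UFD $R$ with $\widehat R=S$. It is catenary because $S$ is equidimensional. So $f$ is a codimension function.

We have $H^i_{\mathfrak m}(R)=0$ for $i<2$. The module $H^2_{\mathfrak m}(R)\cong H^1_{\mathfrak m_A}(A/I)$ is killed by the nonzero element $\ell\in R$. So (c) holds.

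Let $\mathfrak P$ be the prime of $S$ over $I$, and put $\mathfrak p=\mathfrak P\cap R$. The ring $S_{\mathfrak P}=A_I\ltimes IA_I$ has dimension $2$ and depth $1$. By flatness, $\operatorname{depth}R_{\mathfrak p}\le1$. Since $R$ is normal and $\ell\in\mathfrak p$, the ring $R_{\mathfrak p}$ is a discrete valuation ring. Therefore $S_{\mathfrak P}/\mathfrak pS_{\mathfrak P}$ has dimension $1$ and depth $0$.

Quotients of Cohen–Macaulay rings have Cohen–Macaulay formal fibres. So $R$ is not such a quotient. ∎

**Remark 5.1.** By [HNS, Thm. 1.3], the tilting complex constructed there for this ring has an endomorphism ring that is not flat over $R$. This answers their flatness question as well.

The ring $R$ is not CM-excellent. The last example of [HPV] quotes [HM] as deriving CM-excellence from the cotilting property. The characterisation in [HM] concerns restrictability, and our example shows that cotilting alone does not suffice.

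## 6. Dependence on cardinality: proof of Theorem D

Let $R$ and $e$ be as in Theorem D, and let $K$ be the fraction field of $R$. Then $\operatorname{pd}_RK\le e$ [Os]. The next lemma gives the complementary vanishing. Its counting argument is in the spirit of [Os, Th].

**Lemma 6.1.** *$\operatorname{RHom}_R(K,F)\in D^{\ge e}$ for every free $R$-module $F$.*

*Proof.* Put $\Lambda_1=\{0\}$. For $2\le t\le e$, choose $\Lambda_t\subseteq k$ of cardinality $\aleph_{t-1}$. Set
$$A_t=k[x_1,\dots,x_t],\qquad S_t=A_t[(x_i-\lambda)^{-1}: i\le t,\ \lambda\in\Lambda_i].$$
We claim that $\operatorname{RHom}_{A_t}(S_t,F)\in D^{\ge t}$ for every free $A_t$-module $F$. For $t=1$ this says $\operatorname{Hom}(k[x_1^{\pm1}],F)=0$, which is clear.

Assume the claim for some $t<e$. Write $z=x_{t+1}$, and let $F=A_t[z]^{(\kappa)}$. Let $L$ be the localisation of $k[z]$ at the elements $z-\lambda$ with $\lambda\in\Lambda_{t+1}$. Then
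$$\operatorname{RHom}_{A_{t+1}}(S_{t+1},F)=\operatorname{RHom}_{k[z]}\big(L,\operatorname{RHom}_{A_t}(S_t,F)\big).$$
This complex lies in $D^{\ge t}$, and its $t$-th cohomology is $\operatorname{Hom}_{k[z]}(L,\operatorname{Ext}^t_{A_t}(S_t,F))$. It therefore suffices to show that a class $\xi\in\operatorname{Ext}^t_{A_t}(S_t,F)$ is zero if it is divisible by $z-\lambda$ for all $\lambda\in\Lambda_{t+1}$.

Let $k_0\subseteq k$ be the subfield generated by $\Lambda_1,\dots,\Lambda_t$. Define $A^0$ and $S^0$ like $A_t$ and $S_t$, but over $k_0$. Flat base change gives
$$\operatorname{Ext}^t_{A_t}(S_t,-)=\operatorname{Ext}^t_{A^0}(S^0,-).$$
The $A^0$-module $S^0$ has a free resolution whose terms have cardinality at most $\aleph_{t-1}$. So a cocycle representing $\xi$ takes values in
$$N=k_1[x_1,\dots,x_t,z]^{(\kappa)}$$
for some field $k_0\subseteq k_1\subseteq k$ with $|k_1|\le\aleph_{t-1}$. Thus $\xi$ is the image of a class $\xi'\in\operatorname{Ext}^t_{A^0}(S^0,N)$.

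Since $|\Lambda_{t+1}|=\aleph_t$, some $\lambda\in\Lambda_{t+1}$ is transcendental over $k_1$. Evaluation at $\lambda$ is then an injection $k_1[z]\to k$ of $k_0$-vector spaces, so it splits. Tensoring with $A^0$ over $k_0$ shows that $N\to F/(z-\lambda)F$ is a split monomorphism of $A^0$-modules.

The class $\xi$ is divisible by $z-\lambda$, so it maps to zero in $\operatorname{Ext}^t_{A^0}(S^0,F/(z-\lambda)F)$. Hence $\xi'=0$, and so $\xi=0$. This proves the claim.

Finally, let $S=S_e\otimes_{A_e}R$. A free $R$-module $F$ is free over $A_e$, so $\operatorname{RHom}_R(S,F)\in D^{\ge e}$. Hence
$$\operatorname{RHom}_R(K,F)=\operatorname{RHom}_S(K,\operatorname{RHom}_R(S,F))\in D^{\ge e}.\qquad∎$$

The following statement was conjectured by Gruson; see [Th] and [Na, Conj. 4.1]. The case $e=2$ is proved in [Na], using [Th].

**Corollary 6.2.** *$\operatorname{Ext}^i_R(K,R)\ne0$ if and only if $i=e$.*

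*Proof.* Vanishing for $i\ne e$ follows from Lemma 6.1 and $\operatorname{pd}K\le e$. Nakamura [Na, Cor. 1.2] proved that $R$ has full cosupport, so $\operatorname{RHom}_R(K,R)\ne0$. ∎

*Proof of Theorem D.* Let $Y\in\mathcal Y$ and $0\ne r\in R$. The cone of multiplication by $r$ on $Y$ lies in $D^{\le-n}$. Hence $H^{1-n}Y$ is divisible, and $H^jY$ is a $K$-vector space for $j>1-n$. Also $Y\in D^{\le0}$.

**Suppose $n\le e$.** Let $X$ be a coproduct of copies of $T$. Since $D^{\le-n}\subseteq\mathcal Y\subseteq D^{\le0}$, we may represent $X$ by a complex of projectives in degrees $[-n,0]$. By Lemma 6.1, $\operatorname{RHom}(K,X)\in D^{\ge e-n}\subseteq D^{\ge0}$. So $\operatorname{Hom}((\tau^{>1-n}Y)[1],X)=0$.

Furthermore,
$$\operatorname{Hom}((\tau^{\le1-n}Y)[1],X)=\operatorname{Hom}_R(H^{1-n}Y,H^{-n}X)=0,$$
because $H^{1-n}Y$ is divisible and $H^{-n}X$ is a submodule of a projective module. Thus $X\in\mathcal Z$, and $T$ is tilting.

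**Suppose $n>e$.** Bazzoni and Herbera [BH] proved that, over a domain, $\operatorname{Ext}^1(M,N)=0$ whenever $\operatorname{pd}M\le1$ and $N$ is divisible. Since $\operatorname{pd}K/R\le e$, dimension shifting gives $\operatorname{Ext}^{\ge e}(K/R,N)=0$ for divisible $N$.

The functor $\operatorname{RHom}(K/R,-)$ vanishes on $\tau^{>1-n}Y$. It sends both $(H^{1-n}Y)[n-1]$ and $\tau^{\le-n}Y$ into $D^{\le e-n}\subseteq D^{\le-1}$. Hence $(K/R)[1]\in\mathcal P$.

On the other hand, $K\in\mathcal Y$ and $\operatorname{Hom}(K[1],(K/R)[1])\ne0$. So $(K/R)[1]\notin\mathcal Z$, and $T$ is not tilting by Lemma 2.1. ∎

## 7. The Gabriel spectrum: proof of Theorem E

Write $\mathcal H=\mathcal H_f$, $s(\mathfrak p)=k(\mathfrak p)[-f(\mathfrak p)]$ and $\gamma_{\mathfrak q}X=(\Gamma_{V(\mathfrak q)}X)_{\mathfrak q}$. Recall that
$$\operatorname{supp}X=\{\mathfrak q:k(\mathfrak q)\otimes X\ne0\}=\{\mathfrak q:\gamma_{\mathfrak q}X\ne0\}.$$
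We use the following facts from [HPV, §§1 and 3] and [PaV, §4].

- **(G1)** The injective envelopes $E(\mathfrak p)$ of the $s(\mathfrak p)$ in $\mathcal H$ are indecomposable and pairwise non-isomorphic. Every nonzero injective object has one of them as a summand. Hence every nonzero object has a nonzero subobject that embeds in some $s(\mathfrak p)$.
- **(G2)** The localising subcategories are the classes $\{X\in\mathcal H:\operatorname{supp}X\subseteq S\}$, where $S$ is a $\preceq$-upper set. The object $E(\mathfrak q)$ is torsion-free for this class exactly when $\mathfrak q\notin S$. Also, $\mathfrak p\preceq\mathfrak q$ implies $\mathfrak p\subseteq\mathfrak q$.
- **(G3)** Localisation at a prime is exact on $\mathcal H$, and direct limits in $\mathcal H$ are homotopy colimits. If $0\ne M\subseteq s(\mathfrak p)$, then $(s(\mathfrak p)/M)_{\mathfrak p}=0$.
- **(G4)** The Gabriel filtration of $\mathcal H$ corresponds to repeatedly removing the $\preceq$-maximal elements.

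**Lemma 7.1.** *Put $I=IC(\mathfrak p)$.*

- (a) *$I$ is a nonzero subobject of $s(\mathfrak p)$ in $\mathcal H$.*
- (b) *Every nonzero subobject of $I$ contains $rI$ for some $r\notin\mathfrak p$.*
- (c) *If $\mathfrak q\in\operatorname{supp}I$ and $\mathfrak q\ne\mathfrak p$, then $\delta(\mathfrak p,\mathfrak q)\ge1$.*

*Proof.* Normalise $f(\mathfrak p)=0$, and put $Z_m=(W_m\cap V(\mathfrak p))\setminus\{\mathfrak p\}$. All $I_n$ are supported in $V(\mathfrak p)$ and have cohomology in degrees $[0,n]$. We show by induction that
$$\Gamma_{Z_m}I_n\in D^{\ge m+1}\quad\text{for all }m\le n,\tag{7.1}$$
and that for $n\ge1$ there is a triangle
$$M_n[-n]\to I_{n-1}\to I_n,\qquad M_n=H^n_{Z_n}(I_{n-1}).\tag{7.2}$$

For $n=0$, (7.1) holds because $R/\mathfrak p$ is a domain. Let $n\ge1$. By induction,
$$\Gamma_{W_n}I_{n-1}=\Gamma_{Z_n}\Gamma_{Z_{n-1}}I_{n-1}\in D^{\ge n},$$
and $M_n$ is a submodule of $H^n_{Z_{n-1}}(I_{n-1})$.

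Let $J$ be the cone of the natural map $M_n[-n]\to I_{n-1}$. Then $J\in D^{\le n-1}$, $\Gamma_{W_n}J\in D^{\ge n+1}$ and $L_{W_n}J=L_{W_n}I_{n-1}$. The triangle $J\to L_{W_n}J\to\Gamma_{W_n}J[1]$ therefore identifies $J$ with $I_n$. This proves (7.2), and also (7.1) for $m=n$.

For $m<n$, the object $\Gamma_{Z_m}I_n$ is the cone of $M_n[-n]\to\Gamma_{Z_m}I_{n-1}$. So (7.1) is immediate for $m\le n-2$. For $m=n-1$ it follows from the injectivity of $M_n\to H^n_{Z_{n-1}}(I_{n-1})$. This completes the induction.

(a) For large $n$ we have $M_n=0$, so the sequence stabilises. By (7.2), $I_{\mathfrak p}=s(\mathfrak p)$ and the cone of $R/\mathfrak p\to I$ lies in $\mathcal U[1]$. In particular $I\in\mathcal U$. By (7.1) and $I\in D^{\ge0}$, also $I\in\mathcal V$.

Let $X$ be the kernel of $I\to I_{\mathfrak p}$ in $\mathcal H$. It is bounded and supported in $V(\mathfrak p)\setminus\{\mathfrak p\}$, so $\operatorname{Supp}H^mX\subseteq Z_m$ for all $m$. By (7.1), $\operatorname{Hom}(X,I)=0$. Hence $X=0$.

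(b) Let $\pi\colon I\to Q$ be the quotient by a nonzero subobject. Then $Q_{\mathfrak p}=0$ by (G3). Since $Q$ is bounded, $\operatorname{Hom}(R/\mathfrak p,Q)_{\mathfrak p}=0$. The map $\operatorname{Hom}(I,Q)\to\operatorname{Hom}(R/\mathfrak p,Q)$ is injective, because the cone of $R/\mathfrak p\to I$ lies in $\mathcal U[1]$. So $r\pi=0$ for some $r\notin\mathfrak p$.

(c) Consider the bounded below complexes $X$ such that, for all $i$,
$$\operatorname{Supp}H^iX\subseteq\{\mathfrak r\supseteq\mathfrak p:\operatorname{ht}(\mathfrak r/\mathfrak p)\ge i\}.$$
This class contains $R/\mathfrak p$ and is closed under cones and canonical truncations. By Grothendieck's vanishing theorem, it is also closed under every $\Gamma_W$. So it contains $\Gamma_{V(\mathfrak q)}I$, which gives $\gamma_{\mathfrak q}I\in D^{\le\operatorname{ht}(\mathfrak q/\mathfrak p)}$.

By (7.1), $\gamma_{\mathfrak q}I\in D^{\ge f(\mathfrak q)+1}$. Since $\gamma_{\mathfrak q}I\ne0$, we get $f(\mathfrak q)+1\le\operatorname{ht}(\mathfrak q/\mathfrak p)$. ∎

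*Proof of Theorem E(1).* Put $I=IC(\mathfrak p)$. As $I\subseteq s(\mathfrak p)$, every $\mathfrak q\in\operatorname{supp}I$ satisfies $\mathfrak p\preceq\mathfrak q$ by (G2).

Conversely, let $\mathfrak p\prec\mathfrak q$. The support of the localising subcategory generated by $I$ contains $\mathfrak p$, and hence $\mathfrak q$. So there is a nonzero map $I\to E(\mathfrak q)$. It is not monic, because the injective envelope of $I$ is $E(\mathfrak p)$. By Lemma 7.1(b), it factors through $I/rI$ for some $r\notin\mathfrak p$.

Multiplication by $r$ is monic on $I\subseteq s(\mathfrak p)$, so $I/rI$ is its cone. Thus $\operatorname{supp}(I/rI)\subseteq\operatorname{supp}I\setminus\{\mathfrak p\}$. By (G2), some $\mathfrak p'\in\operatorname{supp}I\setminus\{\mathfrak p\}$ satisfies $\mathfrak p'\preceq\mathfrak q$. Induction on $\operatorname{ht}(\mathfrak q/\mathfrak p)$ finishes the proof. ∎

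*Proof of Theorem E(2).* The function $\delta$ is superadditive along chains of primes. By part (1) and Lemma 7.1(c), a $\preceq$-chain from $\mathfrak p$ to $\mathfrak q$ therefore has length at most $\delta(\mathfrak p,\mathfrak q)$.

For the reverse inequality, put $h^l(X)=H^{f(\mathfrak q)+l}(\gamma_{\mathfrak q}X)$. This functor vanishes on $\mathcal H$ for $l<0$.

*Claim.* If $X\in\mathcal H$ and $h^l(X)\ne0$, there is a chain $\mathfrak p_0\prec\dots\prec\mathfrak p_l=\mathfrak q$ with $\mathfrak p_0$ in the upper set generated by $\operatorname{supp}X$.

We induct on $l$. By (G1), $X$ has a transfinite filtration whose factors are nonzero subobjects of objects $s(\mathfrak p)$. The functor $h^l$ is half exact and commutes with direct limits. So $h^l(M)\ne0$ for some factor $M\subseteq s(\mathfrak p_0)$. By (G2) and (G3), $\mathfrak p_0$ lies in the required upper set.

If $\mathfrak p_0=\mathfrak q$, then $\gamma_{\mathfrak q}M=s(\mathfrak q)$, so $l=0$. Otherwise $\gamma_{\mathfrak q}s(\mathfrak p_0)=0$, so $h^{l-1}(s(\mathfrak p_0)/M)\ne0$. Every prime in the support of this quotient lies strictly above $\mathfrak p_0$ for $\preceq$. The claim follows by induction.

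Now let $\mathfrak p\subseteq\mathfrak q$ and $X=(R/\mathfrak p)[-f(\mathfrak p)]\in\mathcal U$. By Grothendieck's nonvanishing theorem, $h^{\delta(\mathfrak p,\mathfrak q)}(X)\ne0$. The object $X$ is a finite extension of objects $X_i[i]$ with $X_i\in\mathcal H$ and $i\ge0$. So $h^{\delta(\mathfrak p,\mathfrak q)+i}(X_i)\ne0$ for some $i\ge0$. The claim gives a chain of length at least $\delta(\mathfrak p,\mathfrak q)$ ending at $\mathfrak q$.

The final assertions of Theorem E follow from (G4), since $\delta\le0$ everywhere exactly when $f$ is strictly increasing. ∎
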